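# Thresholds of the Norms Game in networked societies

Claude

*Autonomous unpublished manuscript*

## Abstract

A norm has no central authority behind it, so it lasts only while individuals pay to enforce it. Sobkowicz's simulations of Axelrod's Norms Game on networks showed norm breaking that persists at high penalties. We analyse this evolutionary process rigorously, on arbitrary large networks of bounded degree. The controlling quantity turns out to be $\kappa\approx\mu d/\alpha$, where $\mu$ is the mutation rate, $d$ the number of neighbours and $\alpha$ the fraction of agents replaced per iteration.

Below an explicit threshold, a society of trespassers lasts exponentially long, whatever the penalties. For severe penalties this threshold is exact. Above a second threshold, the meta-norm sustains enforcement from every initial state, although meta-enforcement is strictly dominated. For severe penalties, large $d$ and Sobkowicz's strategy grid, the two thresholds are $\kappa=121/120$ and $\kappa=11/10$. Beyond the second, norm breaking vanishes on expanders as $d$ grows, and on every regular network it is exponentially small for large $\kappa$. Without the meta-norm, norm breaking keeps returning to the level $\min(\alpha,1/d)/100$, for every penalty and mutation rate.

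## 1. The Norms Game and its variants

Axelrod [1] introduced the Norms Game (NG), in which agents may punish a trespasser, and the Meta Norms Game (MNG), in which they may also punish a failure to punish. We ask when either game drives a large society to obey the norm.

### 1.1 The classic formulation and its successors

In [1] the same trait governed both kinds of punishment. Yamagishi and Takahashi [3] argued that this link is responsible for the success of the meta-norm, whereas Prietula and Conway [4] saw norms emerge in simulations without it. Galán and Izquierdo [5] showed that Axelrod's outcomes can be reversed by longer runs or small changes of assumptions.

Sobkowicz [2] removed the link and placed the agents on a network. He found persistent norm breaking even when the penalty far exceeded the gain. The outcome depended on the number of neighbours but hardly on the topology. Networks were later studied by Galán, Łatek and Rizi [6], through simulation and a simplified analytical model, and by Mahmoud et al. [7], through simulation. Recurrent crime has also been observed in simulations of the spatial inspection game [8]. We know of no proved threshold for the stochastic process itself on general networks.

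Several earlier ideas are close to ours. It is noted in [2] that one mutant can police a fully connected society. Frequent mutation can support punishment in well-mixed populations [9], and a few defectors can act as a "social vaccine" [10]. Dominated strategies can survive under various evolutionary dynamics [11], and selection by truncation can favour cooperation on lattices [12].

The mechanism we use is the following. When only the worst-faring agents are replaced, *an enforcer is safe as long as enough punished agents rank below it*. Mutant enforcers therefore need to reach only a fraction $\alpha$ of society.

### 1.2 The networked game with single enforcers

There are $N$ agents on the nodes of a graph. The **type** of an agent consists of its **boldness** $b$, **vengefulness** $v$ and **meta-vengefulness** $v'$. Each takes one of the $m\ge2$ values $0,h,2h,\dots,1$; in [2], $m=11$. We consider three variants:

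- the **decoupled MNG** of [2], in which all types are permitted;
- the **linked MNG**, in which $v'=v$;
- the **NG**, in which $v'=0$.

Let $\nu$ be the uniform distribution on the permitted types. Collecting the terms of [2], the payoff of agent $i$ is

$$
u_i=b_i\Big[T-P\Big(1-\prod_{j\sim i}(1-v_j)\Big)\Big]-Ev_i-E'v_i'-P'\Big[1-\prod_{j\sim i}\big(1-v_j'(1-v_i)\big)\Big]. \tag{1}
$$

The products run over the neighbours of $i$. The treasure $T$, the penalties $P,P'$ and the costs $E,E'$ are positive. In the NG the constants $E',P'$ play no role and we set them to zero. We omit the communal harm, which is the same for everyone and does not affect ranks.

Fix $0<\alpha\le1/4$ and $0<\mu<1/2$, and put $K=\lfloor\alpha N\rfloor$. Iteration $t$ takes the state $Y_{t-1}$ to $Y_t$ in two steps.

1. **Mutation.** Each agent independently, with probability $\mu$, redraws its type from $\nu$. This gives the state $X_t$, in which the game is played.
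2. **Selection.** The agents are ranked by payoff, with ties broken uniformly at random. The top $K$ breed, and their offspring replace the bottom $K$ through a uniformly random matching.

This is the breeding rule of [2]. The independent uniform mutations, the tie-breaking and the matching are our way of making it precise.

In the decoupled game $v'>0$ is strictly dominated. Once it is eliminated, so is $v>0$, and then so is $b<1$. The only Nash equilibrium is thus universal trespassing.

### 1.3 Large local networks

We take any sequence of graphs with $N\to\infty$, with degrees between fixed bounds $\delta\ge1$ and $\Delta$, and with a convergent degree distribution. Averages over the limiting distribution of the degree $d$ are written $\langle\cdot\rangle$.

An event holds **with overwhelming probability** (w.o.p.) if its probability is at least $1-e^{-cN}$ for large $N$, with $c>0$ independent of $N$ and of the initial state. A statement holds **eventually** if, for some $t_0$ independent of $N$, it holds w.o.p. at each $t\ge t_0$ from every initial state. By the Markov property it suffices to check one such time. The statement then also holds w.o.p. under the stationary distribution.

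We use the bounded differences inequality [13]. Suppose a quantity depends on $O(N)$ independent variables and on independent uniform permutations of total length $O(N)$. If changing one variable or applying one transposition changes it by $O(1)$, then for each $\eta>0$ it is w.o.p. within $\eta N$ of its mean.

Since degrees are bounded, this covers all the counts below. Apart from Theorem 1(a), each proof involves a bounded number of iterations, so these events may be assumed to hold together. The error $\eta$ is chosen as small as needed.

### 1.4 Shielding of enforcers

A **thief** is an agent of type $(1,0,0)$. A **policeman** has type $(0,1,1)$ in the linked game and $(0,1,0)$ otherwise. Let $p$ be the $\nu$-probability of the policeman type.

Whatever its neighbours do, a policeman earns $-C$, where $C=E+E'$ in the linked game and $C=E$ otherwise. An agent earning less than $-C$ is a **victim**.

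For a type $s$ other than the policeman, consider the types $s'$ such that one neighbour of type $s'$ makes an agent of type $s$ a victim, regardless of the other neighbours. Let $\sigma(s)$ be their total $\nu$-probability. For $0<z\le1$ define

$$
\pi_z(d)=(1-\mu)\big[1-(1-\mu z)^d\big],\qquad \gamma_z=\frac{\langle\pi_z\rangle-\alpha}{\pi_z(\Delta)}. \tag{2}
$$

**Lemma 1.** *Let $S$ be a set of types other than the policeman, with $\sigma(s)\ge z$ for all $s\in S$. Suppose a fraction $a$ of the agents in $Y_{t-1}$ have types outside $S$. Then w.o.p. at most $\big(\pi_z(\Delta)(a-\gamma_z)+\eta\big)^+N$ policemen are replaced in iteration $t$.*

*Proof.* Take an agent of degree $d$ with type in $S$. With probability at least $\pi_z(d)$, it does not mutate and some neighbour mutates to a type that makes it a victim. So w.o.p. the number of victims satisfies

$$
V\ge\big(\langle\pi_z\rangle-a\pi_z(\Delta)-\eta\big)N=\big(\alpha-\pi_z(\Delta)(a-\gamma_z)-\eta\big)N .
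$$

All victims rank below all policemen, so at most $(K-V)^+$ policemen are replaced. ∎

## 2. When does a collapsed norm stay collapsed?

Put

$$
q=\nu(v>0\text{ or }v'>0),\qquad \sigma_0=\nu(Pv+P'v'>T+C).
$$

**Theorem 1.** *The following holds in all three variants.*

*(a) If $\langle\pi_q\rangle<\alpha-\mu$ and $Y_0$ consists of thieves, then for some $c>0$, w.o.p. $Y_t$ consists of thieves for all $t\le e^{cN}$. This is true for all penalties.*

*(b) If $\sigma_0>0$ and $\langle\pi_{\sigma_0}\rangle>\alpha$, then from any initial state, w.o.p. the fraction of non-thieves in $Y_t$ exceeds $\frac12\min(p,\gamma_{\sigma_0})$ within a number of iterations independent of $N$.*

*Proof.* (a) Let $Y_{t-1}$ consist of thieves. An agent earns exactly $T$ unless it mutates or a neighbour mutates to a type with $v>0$ or $v'>0$. This exception has probability $\mu+\pi_q(d)$. Hence w.o.p. fewer than $K$ agents earn less than $T$.

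No agent can earn more than $T$, and every non-thief earns less. So all non-thieves are replaced, and all parents are thieves. A union bound over $e^{cN}$ iterations, with $c$ small, gives the claim.

(b) By (1), a thief with a neighbour of type $(b,v,v')$ earns at most $T-Pv-P'v'$. Thus Lemma 1 applies with $S=\{\text{thief}\}$ and $z=\sigma_0$. While the fraction of non-thieves is at most $\frac12\min(p,\gamma_{\sigma_0})$, no policeman is replaced. The fraction $y_t$ of policemen in $Y_t$ then obeys

$$
y_t\ge(1-\mu)y_{t-1}+\mu p-\eta .
$$

For small $\eta$ it exceeds $p/2$ in bounded time. Policemen are non-thieves, so (b) follows. ∎

If the mildest punishments $hP$ and $hP'$ both exceed $T+C$, then $\sigma_0=q$. The two parts then locate the threshold at $\langle\pi_q\rangle=\alpha$, up to a window of width $\mu$. This condition involves only the degree distribution, so clustering and path lengths cannot move it. It is an exact counterpart of the similarity between topologies reported in [2].

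## 3. Norm enforcement through meta-norms

Theorem 1(b) does not establish the norm, because the policemen lose their shield when the thieves disappear. The meta-norm supplies another shield, made of the agents who fail to enforce.

Assume $T<P$ and $C<P'$. In either MNG, an agent with a neighbour having $v=v'=1$ earns at most

$$
-b(P-T)-Ev-E'v'-P'(1-v),
$$

where $(b,v,v')$ is now its own type. This is less than $-C$ unless the agent is a policeman. We may therefore fix $\sigma>0$ with $\sigma(s)\ge\sigma$ for every type $s$ other than the policeman.

Call an agent **bold** if $b>0$, and **guarded** if it has a neighbour with $v=1$. A guarded agent is punished for every trespass. To control the number of bold agents we use the high-penalty condition

$$
h(P-T)>E+E'+P'. \tag{3}
$$

**Theorem 2.** *Consider either MNG with $T<P$, $C<P'$ and $\langle\pi_\sigma\rangle>\alpha$. Put*

$$
\gamma=\gamma_\sigma,\qquad r=\frac{\alpha}{(1-\mu)\gamma},\qquad \Lambda=\Big\langle\exp\Big(-\frac{\mu p\,d}{\mu+r}\Big)\Big\rangle .
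$$

*For every $\varepsilon>0$, the following statements about $X_t$ hold eventually.*

*(i) The fraction of policemen is at least $\min(p,\gamma)-\varepsilon$.*

*(ii) The fraction of unguarded agents is at most $\Lambda+\varepsilon$.*

*(iii) If (3) holds and $\mu+2\Lambda<\alpha$, the fraction of bold agents is at most $\mu+2\Lambda+\varepsilon$.*

*(iv) If (3) holds and $\mu<\alpha/2$, the fraction of bold agents is at most $\Lambda+2\alpha+\dfrac{2\ln(2/\alpha)}{p\delta}+\varepsilon$.*

Fresh mutants alone contribute a bold fraction $\mu(1-1/m)$. So when $\Lambda\ll\mu$, part (iii) gives essentially the lowest possible level of norm breaking.

### 3.1 The number and placement of policemen

*Proof of (i).* Apply Lemma 1 with $S$ the set of all types other than the policeman. The fraction $y_t$ of policemen in $Y_t$ satisfies $y_t\ge g(y_{t-1})-2\eta$, where

$$
g(y)=(1-\mu)y+\mu p-\pi_\sigma(\Delta)(y-\gamma)^+ .
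$$

The function $g$ is nondecreasing, because $\pi_\sigma(\Delta)\le1-\mu$. With $y_*=\min(p,\gamma)$, it follows that

$$
g(y)\ge(1-\mu)\min(y,y_*)+\mu y_* .
$$

The deficit $e_t=(y_*-y_t)^+$ therefore obeys $e_t\le(1-\mu)e_{t-1}+2\eta$, and so $e_t\le(1-\mu)^t+2\eta/\mu$. The fraction of policemen in $X_{t+1}$ is at least $(1-\mu)y_t+\mu p-\eta\ge y_*-e_t-\eta$. ∎

The policemen might still be crowded into one part of the network. To limit this, we find a subset of them that is spread independently over the nodes.

*Proof of (ii).* Break ties in each iteration by independent labels, uniform on $[0,1]$, with a smaller label giving a lower rank. Fix $r'>r$. We claim that w.o.p. no policeman with label above $r'$ is replaced in iteration $t$. We may assume $r'<1$.

If $y_{t-1}\le\gamma-\eta$, then Lemma 1, applied with a smaller error, shows that no policeman is replaced. Otherwise $X_t$ contains at least $((1-\mu)\gamma-2\eta)N$ policemen. Since $r'(1-\mu)\gamma>\alpha$, w.o.p. at least $K$ of them have labels at most $r'$. All policemen have the same payoff, so these $K$ rank below every policeman with a label above $r'$. This proves the claim.

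Fix an integer $L$ and a time $t\ge L$. Call a node **marked** if, for some $0\le k<L$:

- it mutated to a policeman in iteration $t-k$;
- it has not mutated since;
- its labels in iterations $t-k,\dots,t-1$ all exceeded $r'$.

By the claim, w.o.p. every marked node is a policeman in $X_t$. Marking depends only on a node's own mutations and labels. Nodes are therefore marked independently, each with probability

$$
\theta_L=\mu p\sum_{k=0}^{L-1}\big[(1-\mu)(1-r')^+\big]^k,\qquad \lim_{L\to\infty}\theta_L\ge\frac{\mu p}{\mu+r'} .
$$

W.o.p. the fraction of nodes with no marked neighbour is at most $\langle e^{-\theta_Ld}\rangle+\eta$. Taking $r'$ close to $r$ and $L$ large proves (ii). ∎

### 3.2 Removal of trespassers

Assume (3). Call an agent **caught** if it is bold and guarded. A caught agent earns at most $-h(P-T)$, and a non-bold agent earns at least $-(E+E'+P')$. So every caught agent ranks below every non-bold agent.

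Let $X_t$ contain $B_t=W_t+F_t$ bold agents, of which $W_t$ are caught and $F_t$ are unguarded. We need three facts, valid in all variants.

**(A)** *If $W_t<K$, then $Y_t$ has at most $F_t+K$ bold agents. If also $F_t\le K$, it has at most $2F_t$.*

Indeed, the bottom $K$ either include all caught agents or are all bold. So at least $W_t$ bold agents are replaced, while at most $K$ are born. If $F_t\le K$, there are at least $N-2K\ge K$ non-bold agents. Then no caught agent breeds, and at most $F_t$ bold agents are born.

**(B)** *If $W_t\ge K$, no non-bold agent is replaced. If also $F_t\le K-\mu N$, then w.o.p. $B_{t+1}\le B_t-\mu N/(2m)$.*

The first statement follows from the ranking. For the second, let $A=N-B_t$. Either all non-bold agents breed or no caught agent does. Hence the number of non-bold agents in $Y_t$ satisfies

$$
A^*\ge A+\min(A,K-F_t)\ge A+\min(A,\mu N).
$$

Since $\mu<1/2$ and $A^*\le N$, this gives $(1-\mu)A^*\ge A$. After mutation the mean number of non-bold agents is $(1-\mu)A^*+\mu N/m$, which proves (B).

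**(C)** *W.o.p. mutation adds at most $(\mu+\eta)N$ bold agents.* This is immediate from concentration.

**Lemma 2.** *In any variant, assume (3) and let $\mu+2\Lambda_0<\alpha$. Suppose that for every $\varepsilon>0$ the unguarded fraction is eventually at most $\Lambda_0+\varepsilon$. Then for every $\varepsilon>0$ the bold fraction is eventually at most $\mu+2\Lambda_0+\varepsilon$.*

*Proof.* After a bounded time, $F_t\le(\Lambda_0+\eta)N\le K-\mu N$. By (B), an iteration with $W_t<K$ occurs within a further $2m/\mu+1$ steps. By (A) and (C) we then have

$$
B_{t+1}\le(\mu+2\Lambda_0+3\eta)N<K .
$$

Thus $W_{t+1}<K$, and the bound propagates by induction. ∎

Part (iii) follows from (ii) and Lemma 2.

*Proof of (iv).* Put $\ell=\ln(2/\alpha)/(p\delta)$. We may assume $\ell<1/2$, since otherwise the bound exceeds one. Let $L=\lceil2\ell/\mu\rceil$, so that $1-(1-\mu)^L\ge1-e^{-2\ell}>\ell$.

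Start the clock when (ii) holds with error $\eta$. Call a maximal interval of iterations with $W_t\ge K$ a **run**. By (B), no policeman is replaced during a run.

Consider a time in a run at least $L$ steps after its start. Every node whose latest mutation took place in the last $L$ iterations and produced a policeman is still a policeman. Nodes have such a mutation history independently, each with probability greater than $p\ell$. Since $e^{-p\ell\delta}=\alpha/2$, w.o.p.

$$
F_t\le\alpha N/2\le K-\mu N .
$$

By (B), $B_t$ falls by at least $\mu N/(2m)$ per step from then until the run ends. In particular, runs have bounded length.

Outside runs, $B_t\le K+F_t\le(\Lambda+\alpha+\eta)N$. By (A) and (C), every run except possibly the first starts with $B_t\le(\Lambda+\alpha+\mu+2\eta)N$. By (B) and (C), $B_t$ gains at most $(\mu+\eta)N$ in each of the first $L$ steps of a run. So after a bounded time,

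$$
B_t/N\le\Lambda+\alpha+\mu(L+1)+(L+2)\eta .
$$

Finally, $\mu(L+1)\le2\ell+2\mu<2\ell+\alpha$. ∎

### 3.3 Dependence on the number of neighbours and the topology

The picture is simplest on $d$-regular networks. Define

$$
\kappa=\frac{\mu d}{\ln\frac1{1-\alpha}}\approx\frac{\mu d}{\alpha}.
$$

Call the penalties **severe** if

$$
h(hP-T)>E+E'+P',\qquad hP'>T+C. \tag{4}
$$

These conditions imply (3), $T<P$, $C<P'$ and $\sigma_0=q$. They also allow us to take $\sigma=1-1/m$, as the following cases show.

- A bold agent with a neighbour having $v>0$ earns at most $-h(hP-T)<-C$.
- A non-bold agent with vengefulness $v<1$ and a neighbour having $v'>0$ earns at most $-Cv-hP'(1-v)<-C$.
- The remaining non-policemen, of types $(0,1,v')$ with $v'>0$ in the decoupled game, are always victims.

Let $\lambda$ bound the moduli of all adjacency eigenvalues other than the largest one. The networks are **expanders** if $\lambda/d\to0$ as $d\to\infty$. Random regular networks qualify, since they have $\lambda\le2\sqrt{d-1}+o(1)$ with probability tending to one [15].

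**Corollary.** *Consider either MNG with severe penalties on $d$-regular networks, and put $\sigma=1-1/m$. Fix $\alpha$ and $\kappa$, and let $d$ be sufficiently large.*

1. *If $\kappa<1/q$, a society of thieves lasts exponentially long on every network.*
2. *If $\kappa>1/q$, then on every network the fraction of non-thieves w.o.p. exceeds a positive constant independent of $d$, within a time independent of $N$.*
3. *If $\kappa>1/\sigma$, then on expanders the bold fraction is eventually $O(1/d+\lambda^2/d^2)$.*
4. *If $\kappa\ge2/\sigma$, then on every network the bold fraction is eventually at most $e^{-p\kappa/3}+3\alpha$. It is eventually at most $3e^{-p\kappa/3}$ whenever this number is below $\alpha$.*

*Proof.* As $d\to\infty$ we have $\mu\to0$ and

$$
\pi_z(d)\to1-(1-\alpha)^{z\kappa},\qquad \gamma_z\to1-\frac{\alpha}{1-(1-\alpha)^{z\kappa}} .
$$

The first limit is below $\alpha$ when $z\kappa<1$ and above it when $z\kappa>1$. Theorem 1 gives statements 1 and 2.

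By the expander mixing lemma [14], if two sets of nodes have no link between them, the product of their densities is at most $\lambda^2/d^2$. There is no link between an unguarded agent and a policeman. By Theorem 2(i), Lemma 2 therefore applies for large $d$ with

$$
\Lambda_0=\frac{\lambda^2}{d^2\min(p,\gamma)} .
$$

This gives statement 3.

If $\sigma\kappa\ge2$, the limit of $\gamma$ is at least $1-1/(2-\alpha)\ge3/7$. The limit of $\mu d/(\mu+r)$ is then at least $3\kappa/7$. So $\Lambda\le e^{-p\kappa/3}$ for large $d$, and Theorem 2(iv) and (iii) give statement 4. ∎

In the decoupled game $q=1-1/m^2$, so for $m=11$ the two thresholds are $121/120$ and $11/10$. In the linked game $q=\sigma$. There, on expanders, the single value $\kappa=m/(m-1)$ separates lasting collapse from establishment of the norm from every initial state.

The values quoted in [2] are $\alpha=0.01$, $\mu=0.001$ and 5 to 20 neighbours. They give $\mu d/\alpha$ between $0.5$ and $2$, which is the scale on which these transitions occur.

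## 4. Can society do without the meta-norm?

Without the meta-norm, a well-behaved society contains almost no victims, and enforcers have no shield. No penalty can compensate for this.

**Theorem 3.** *In the NG, put $\beta=\frac1{100}\min(\alpha,1/\Delta)$. For all $T,P,E,\mu$ and every initial state, w.o.p. the bold fraction reaches $\beta$ within $O(1/\alpha+\log(m/\mu))$ iterations.*

The initial state is arbitrary, so such outbreaks recur indefinitely.

*Proof.* If $\mu\ge3\beta$, fresh mutants suffice, because $\nu(b>0)\ge1/2$. So let $\mu<3\beta$, and follow the process for as long as $B_t<\beta N$.

Call a non-bold agent a **citizen** if $v=0$ and a **sentry** if $v>0$. Citizens earn $0$ and sentries earn less. Let their numbers in $X_t$ be $Z_t$ and $G_t$.

*Step 1: the sentries are removed.* Mutation gives $Z_1\ge\mu N/(2m^2)$. While $G_t\ge K$, no citizen is replaced and at least $\min(Z_t,K-\beta N)$ citizens breed. Hence

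$$
Z_{t+1}\ge(1-\mu)\big[Z_t+\min(Z_t,K-\beta N)\big]-\eta N\ge Z_t+\tfrac12\min(Z_t,K).
$$

So $G_t<K$ within $O(1/\alpha+\log(m/\mu))$ steps.

Whenever $G_t<K$, there are at least $K$ citizens, so no sentry breeds. Either all sentries are replaced, or the bottom $K$ contain no citizen and hence at least $K-\beta N$ sentries. In both cases at most $\beta N$ sentries remain, and mutation gives $G_{t+1}\le4\beta N<K$. From then on there are at most $5\beta N$ non-citizens, and $Z_t\ge0.98N$.

*Step 2: isolated thieves multiply.* Call a thief **isolated** if all its neighbours are citizens, and let $J_t$ count such thieves in $X_t$.

After selection there are at most $6\beta N$ non-citizens, so at least $0.94N$ nodes have only citizens as neighbours. Such a node mutates to a thief, with no neighbour mutating, with probability at least $0.97\mu/m^2$. Thus from the next iteration on, $J_t\ge\mu N/(2m^2)$.

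An isolated thief earns $T>0$, and fewer than $K$ agents have positive payoff. It therefore survives selection and breeds. In total, at most $\beta N$ offspring are non-citizens.

Write $Z=Z_t$. By the symmetry of tie-breaking, a given citizen is replaced with probability at most $K/Z$. Two given citizens are both replaced with probability at most $K(K-1)/(Z(Z-1))$. Together with the uniform matching, this bounds the ways in which an isolated thief or its offspring can fail to be an isolated thief in $X_{t+1}$.

| Event | Probability at most |
|---|---|
| A neighbour of the parent receives a non-citizen | $\Delta\beta N/Z\le0.011$ |
| The offspring replaces a non-citizen | $5\beta N/K\le0.051$ |
| The offspring replaces a citizen adjacent to a non-citizen | $5\Delta\beta N/Z\le0.052$ |
| The offspring replaces a citizen, and an adjacent citizen receives a non-citizen | $\Delta\beta N/(Z-1)\le0.011$ |
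| The agent or a neighbour mutates (counted for each of the two) | $(\Delta+1)\mu\le0.06$ |

The parent fails with probability at most $0.08$, and the offspring with probability at most $0.18$. Given $X_t$, the mean of $J_{t+1}$ is thus at least $1.74J_t$.

For concentration, generate the ranking by a uniform permutation within each class of equal payoffs, and the matching by one further permutation. A transposition changes at most four types in $Y_t$, and so changes $J_{t+1}$ by at most $4(\Delta+1)$. Changing one mutation variable changes it by at most $\Delta+1$.

Hence w.o.p. $J_{t+1}\ge1.5J_t$. Since $J_t\le B_t$, the condition $B_t<\beta N$ fails within $O(\log(m/\mu))$ further steps. ∎

The order $1/\Delta$ cannot be improved by more than a logarithm. On a $d$-regular network take $\mu=(m\ln d)/d$. Fresh mutants alone leave a mean unguarded fraction of at most $(1-\mu/m)^d\le1/d$. Under (3), Lemma 2 then bounds the bold fraction by $(m\ln d+2)/d+\varepsilon$, provided $(m\ln d+2)/d<\alpha$.

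Theorems 2 and 3 also measure the benefit of the meta-norm. On any $d$-regular network with $d$ large, take

$$
\alpha=\frac1d,\qquad \mu=\frac{3\ln d}{p\,d^2},
$$

where $p$ refers to the MNG, and assume (3) and $C<P'$. Then $\gamma\to1$ and $\Lambda=d^{-3+o(1)}$. With the meta-norm, the bold fraction is eventually $O(d^{-2}\ln d)$. Without it, at the same $\alpha$ and $\mu$, the bold fraction keeps returning to $1/(100d)$.

## 5. Conclusions

Our findings and their scope are as follows.

- Persistent norm breaking at high penalties, observed in [2], is proved in two forms. In the NG it recurs on every network of bounded degree, for every penalty and mutation rate. In the MNG, total collapse lasts exponentially long when $\langle\pi_q\rangle<\alpha-\mu$.
- For severe penalties the collapse threshold is exact up to a window of width $\mu$. It depends on the network only through the degree distribution. On regular networks of large degree it is $\kappa=1/q$.
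- For high penalties and $C<P'$, the meta-norm suppresses norm breaking from every initial state once $\kappa$ and the degree are large. No link between $v$ and $v'$ is needed, although universal trespassing is then the only Nash equilibrium.
- For severe penalties on expanders of large degree, the threshold for establishing the norm is determined exactly in the linked game, and within a factor $1+1/m$ in the decoupled game. Whether the same constants hold on all networks remains open, as does the behaviour above the collapse threshold when $C\ge P'$ and $\mu d$ is small.
- The results are asymptotic in $N$ and rely on selection by rank. They give no numerical predictions for 2000 agents, and conditions (3) and (4) require higher penalties than were simulated in [2]. The group, exclusive and bounty variants are not treated.

## References

[1] R. Axelrod, An evolutionary approach to norms, *American Political Science Review* 80 (1986) 1095–1111.

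[2] P. Sobkowicz, Analysis of Norms Game in networked societies, arXiv:cond-mat/0310444 (2003).

[3] T. Yamagishi and N. Takahashi, Evolution of norms without metanorms, in *Social Dilemmas and Cooperation*, Springer (1994).

[4] M. J. Prietula and D. Conway, The evolution of metanorms: quis custodiet ipsos custodes?, *Computational and Mathematical Organization Theory* 15 (2009).

[5] J. M. Galán and L. R. Izquierdo, Appearances can be deceiving: lessons learned re-implementing Axelrod's "Evolutionary approach to norms", *JASSS* 8(3) (2005) 2.

[6] J. M. Galán, M. M. Łatek and S. M. M. Rizi, Axelrod's metanorm games on networks, *PLoS ONE* 6 (2011) e20474.

[7] S. Mahmoud, N. Griffiths, J. Keppens and M. Luck, Establishing norms with metanorms over interaction topologies, *Autonomous Agents and Multi-Agent Systems* 31 (2017).

[8] M. Perc, K. Donnay and D. Helbing, Understanding recurrent crime as system-immanent collective behavior, arXiv:1308.4398 (2013).

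[9] A. Traulsen, C. Hauert, H. De Silva, M. A. Nowak and K. Sigmund, Exploration dynamics in evolutionary games, *PNAS* 106 (2009) 709–712.

[10] H. Yamamoto, I. Okada and Y. Ogawa, Analysis of a public good game permitted new entries: a role of defectors to maintain cooperation, *JACIII* 18 (2014) 624–631.

[11] J. Hofbauer and W. H. Sandholm, Survival of dominated strategies under evolutionary dynamics, *Theoretical Economics* 6 (2011) 341–377.

[12] B. Morsky and C. T. Bauch, Truncation selection and diffusion on lattices, arXiv:1709.00073 (2017).

[13] C. McDiarmid, On the method of bounded differences, in *Surveys in Combinatorics*, Cambridge University Press (1989) 148–188.

[14] S. Hoory, N. Linial and A. Wigderson, Expander graphs and their applications, *Bulletin of the AMS* 43 (2006) 439–561.

[15] J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, *Memoirs of the AMS* 195 (2008), no. 910.
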